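# The Bernstein–von Mises theorem for Dirichlet mixtures with general kernels

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Heterogeneity, measurement error and censoring can all be described by a latent variable. If its distribution is left unspecified, the model is a semiparametric mixture, and the standard Bayesian treatment gives this distribution a Dirichlet process prior. The posterior then supplies credible intervals for the parameter of interest. A Bernstein–von Mises (BvM) theorem would show that these are efficient confidence intervals.

Such theorems are known for mixtures with a special algebraic structure. In this paper we prove one for general kernels, and we show that its main condition cannot be weakened.

### 1.1 Mixture models

We observe an i.i.d. sample $X_1,\dots,X_n$ from $p_0=p_{\theta_0,F_0}$, where
$$p_{\theta,F}(x)=\int p_\theta(x\mid z)\,dF(z).$$
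The latent variable ranges over a compact metric space $\mathcal Z$, and $\theta$ over a compact set $\Theta\subset\mathbb R^d$ with interior point $\theta_0$. Under the prior, $\theta$ has density $\pi$ and, independently, $F\sim\mathrm{DP}(\alpha)$, where $\alpha$ has finite total mass $M$. We write $\Pi_n$ for the posterior, $\mathbb P_n$ for the empirical measure, and $\mathbb G_n=\sqrt n(\mathbb P_n-P_0)$.

### 1.2 Semiparametric efficiency

For a finite signed measure $\mu$ with total variation $|\mu|$, define $p_{\theta,\mu}$ by the same integral and put
$$\kappa_{\theta,\mu}=p_{\theta,\mu}/p_0 .$$
A dot denotes differentiation in $\theta$. We omit the subscript $\theta$ when it equals $\theta_0$, and write $z$ for $\delta_z$. The norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$ are those of $L_2(P_0)$.

The score for $\theta$ is $\dot\ell=\dot\kappa_{F_0}$. The score operator for $F$ is
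$$Ab=\kappa_{bF_0}=E_0\big(b(Z)\mid X\big).$$
Let $\mathcal T$ be the closure of $\{Ab: b\text{ bounded}\}$, and let $g$ be the projection of $\dot\ell$ onto $\mathcal T$. The efficient score is $\tilde\ell=\dot\ell-g$, and the efficient information is $\tilde I=P_0\tilde\ell\tilde\ell^T$. An estimator is efficient if $\sqrt n(\hat\theta-\theta_0)=\tilde I^{-1}\mathbb G_n\tilde\ell+o_P(1)$; see [vdV98, Chapter 25].

A solution of $Ab=g$ is a least favourable direction. It need not exist, and it is rarely explicit.

### 1.3 Earlier work

Maximum likelihood is consistent in general mixtures [KW56], and efficient for $\theta$ in models with an explicit least favourable submodel [vdV96, MV96]. Linear functionals for a known kernel are treated in [vdG97, GG97]. From this literature we borrow the gradient characterisation of the estimator [Lin83], and the use of convexity to reach directions that are bounded relative to the truth.

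Semiparametric BvM theorems [BK12, Cas12, CR15] require the prior to be nearly invariant along a least favourable path. Rosa [Ros26] gives an infinitesimal version of this condition, with applications to white noise and histogram models. For the Dirichlet process there are results for directly observed data (see [RV21]) and for symmetric errors [CKK19].

The closest work is by Franssen, Nguyen and van der Vaart [FNV24]. They prove a BvM theorem in the bounded Lipschitz metric when the least favourable submodel is a change of variables of $z$. They verify this structure for exponential frailty and Gaussian linear errors-in-variables, and leave models without it as an open problem.

### 1.4 Our results

We make no assumption on the form of a least favourable submodel, and the kernel may be discontinuous in $z$. Two exponents govern the answer. The exponent $\gamma>0$ measures how well the functions $\kappa_z$ are approximated by finite-dimensional spaces. The exponent $a\in(0,1]$ measures how well $g$ is approximated by $Ab$ with $b$ bounded.

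Theorem 3.1 shows that the BvM theorem holds in total variation whenever
$$a(2\gamma+1)>1 .$$
Theorem 3.2 is the counterpart for linear functionals of $F$. Theorem 4.1 shows that the threshold is exact: for every $\gamma$ there is a model with $a(2\gamma+1)=1$ in which the coverage of credible intervals tends to zero along a subsequence. Sections 5 and 6 apply the results to interval censoring and to nonlinear errors-in-variables regression.

The difficulty is that a posterior draw is discrete, so it cannot be perturbed in the direction $bF_0$. We insert instead a few atoms that imitate $(1\pm b)F_0$. The prior cost of doing so bounds the likelihood gradient from above, and the two signs together give a two-sided bound. A chaining argument makes the cost independent of $n$.

## 2 Posterior contraction

**Assumption 1.** The map $(\theta,z)\mapsto p_\theta(\cdot\mid z)$ is $L_1$-continuous, $p_{\theta,F}=p_0$ only if $(\theta,F)=(\theta_0,F_0)$, and $\tilde I$ is nonsingular. The support of $F_0$ is $\mathcal Z$, and $F_0\le C\alpha$. The density $\pi$ is continuous and positive at $\theta_0$.

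**Assumption 2.** On a ball $U$ around $\theta_0$ the kernel is twice continuously differentiable in $\theta$, and
$$p_\theta(\cdot\mid z)\le Rp_0,\qquad |\dot p_\theta(\cdot\mid z)|+|\ddot p_\theta(\cdot\mid z)|\le R\,p_\theta(\cdot\mid z),$$
for a function $R\ge1$ with $P_0$-moments of all orders.

**Assumption 3.** There are a constant $D$ and nested partitions $\mathcal P_j$, $j\ge1$, of $\mathcal Z$ into at most $2^{Dj}$ continuity sets of $F_0$ with the following property. For each $B\in\mathcal P_j$ there is a function $\Delta_B$ with $\|\Delta_B\|\le D2^{-j}$ and
$$|\kappa_{\theta,z}-\kappa_{\theta,z'}|+|\dot\kappa_{\theta,z}-\dot\kappa_{\theta,z'}|\le\Delta_B,\qquad z,z'\in B,\ \theta\in U .$$
In addition, one of the following holds:

- (i) $p_{\theta,F}\ge p_0/R$ for all $(\theta,F)$ in a weak neighbourhood of $(\theta_0,F_0)$;
- (ii) for every $j$, if $\|\kappa_F-1\|\le 2^{-Dj}$ then $F(B)\ge2^{-Dj}$ for all $B\in\mathcal P_j$.

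**Assumption 4.** For every $m\geq1$ there is a subspace $V_m\subset L_2(P_0)$ of dimension at most $m$ with $\sup_z\operatorname{dist}(\kappa_z,V_m)\le Cm^{-\gamma}$.

Assumption 3 implies Assumption 4 with $\gamma=1/D$, so the latter only records the best exponent. Alternative (i) allows arbitrarily ill-posed problems. Alternative (ii) allows kernels that vanish, as under censoring.

A *step function* is a function that is constant on the cells of some $\mathcal P_j$. Put $d_0(\theta,G)=|\theta-\theta_0|+\|\kappa_G-1\|$ for finite measures $G$. We use three consequences of the assumptions.

- The map $z\mapsto\kappa_z$ is $L_2$-continuous and $F_0$ has full support, so every $\kappa_\mu$ belongs to $\mathcal T$.
- By compactness and identifiability, $d_0(\theta,G)\to0$ implies $G\to F_0$ weakly.
- If $\theta\to\theta_0$ and $G\to F_0$ weakly, then $\dot\kappa_{\theta,G}\to\dot\ell$ and $\kappa_{\theta,bG}\to Ab$ in $L_2(P_0)$ for every step function $b$.

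Throughout,
$$\beta=\gamma+\tfrac12,\qquad \sigma=1-\tfrac1{2\beta},\qquad \varepsilon=n^{-\beta/(2\beta+1)},\qquad \zeta=\sqrt n\,\varepsilon^2=\varepsilon^\sigma .$$
Probabilities refer to the joint law of the data and a posterior draw. We write $\rho_n$ for a deterministic sequence of size $n^{o(1)}$, which may be enlarged from line to line. The symbol $\tilde O(x_n)$ denotes a quantity bounded by $\rho_nx_n$ with probability tending to one. For instance, $\max_iR(X_i)=\tilde O(1)$.

The next three results hold under Assumptions 1–4 and are proved in the appendix.

**Lemma 2.1.** Let $\mu$ be a finitely supported probability measure and $m\ge1$. There is a random probability measure $\nu$ on at most $4m$ of its support points such that $E\nu=\mu$ and $E\|\kappa_{\nu-\mu}\|^2\lesssim m^{-2\beta}$.

**Lemma 2.2.** Let $\mathcal W$ consist of the functions $\kappa_{\theta,\mu}$ and the coordinates of $\dot\kappa_{\theta,\mu}$, for $\theta\in U$ and $|\mu|\le4$. Uniformly in $w,w'\in\mathcal W$, $\theta\in U$ and $|G|\le2$,
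$$(\mathbb P_n-P_0)(ww')=\tilde O(n^{-1/2}),\qquad (\mathbb P_n-P_0)\big(w(\kappa_{\theta,G}-1)\big)=\tilde O(\varepsilon)\big(d_0(\theta,G)+\varepsilon\big).$$

**Proposition 2.3.** A posterior draw satisfies $d_0(\theta,F)=\tilde O(\varepsilon)$.

## 3 Semiparametric Bernstein–von Mises theorem

**Assumption 5.** For some $a\in(0,1]$ the following hold.

- (a) For every $\delta\in(0,1]$ there is a function $b^\delta$ with $\|g-Ab^\delta\|\le C\delta^a$ and $\|b^\delta\|_\infty\le C\delta^{a-1}$.
- (b) For every probability measure $F$, $\ |\langle\dot\kappa_{F-F_0},\kappa_{F-F_0}\rangle|\le C\|\kappa_{F-F_0}\|^{1+a}$.

Part (a) is a source condition on the score operator at the truth. A bounded least favourable direction gives $a=1$, with no smoothness required. Part (b) holds if the derivative in $\theta$ of the mixture density is a Hölder function of order $a$ of that density. The assumption for one value of $a$ implies it for all smaller values.

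**Theorem 3.1.** If Assumptions 1–5 hold and $a(2\gamma+1)>1$, then
$$\sup_B\Big|\Pi_n\big(\sqrt n(\theta-\theta_0)\in B\big)-N\big(\tilde I^{-1}\mathbb G_n\tilde\ell,\ \tilde I^{-1}\big)(B)\Big|\xrightarrow{P_0^n}0 .$$

**Theorem 3.2.** Let the kernel be known, and let Assumptions 1–4 hold with $\theta$ absent. Let $g\in\mathcal T$ have variance $V>0$ and satisfy Assumption 5(a) with $a(2\gamma+1)>1$. Put $\chi(z)=\langle g,\kappa_z\rangle$. Then the posterior law of $\sqrt n(\int\chi\,dF-\mathbb P_ng)$ converges in probability to $N(0,V)$ in the bounded Lipschitz metric.

In Theorem 3.2, $g-P_0g$ is the efficient influence function of $\int\chi\,dF$. The threshold can also be written as $a+\sigma>1$.

It is convenient to remove the constraint that $F$ has mass one. Let $\Gamma_\alpha$ be the law of the gamma process with shape measure $\alpha$, and put $\mathcal L(dG)=e^{|G|}\Gamma_\alpha(dG)$. This is the infinite-dimensional Lebesgue measure of [TVY01]. For $\log f$ bounded we have $\int e^{-Gf}d\mathcal L=e^{-\alpha(\log f)}$. Hence, for $\log\varphi$ bounded and $\Phi\ge0$,
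$$\int\Phi(\varphi G)\,d\mathcal L(G)=e^{-\alpha(\log\varphi)}\int\Phi\,d\mathcal L. \tag{1}$$

Define
$$\ell_n(\theta,G)=\sum_i\log\kappa_{\theta,G}(X_i)-n|G| .$$
Under the probability measure proportional to $e^{\ell_n}\pi\,d\theta\,d\mathcal L$, the pair $(\theta,F)$ with $F=G/|G|$ follows the posterior. The mass $T=|G|$ is independent of it and is gamma with shape $n+M$ and rate $n$. We denote this measure by $\Pi_n$ as well.

Put $r=\kappa_{\theta,G}-1$. Let $\Omega_n$ be the event that $\max_iR(X_i)\le\rho_n$, that the bounds of Lemma 2.2 hold, and that $d_0(\theta,G)\le\rho_n\varepsilon$. Its probability tends to one, and on it $\|r\|^2+\mathbb P_nr^2=\tilde O(\varepsilon^2)$. Call an observation *bad* if $r(X_i)<-1/2$. On $\Omega_n$ there are $\tilde O(n\varepsilon^2)$ bad observations.

The truncated likelihood gradient and its linearisation are
$$\xi(\mu)=\sqrt n\big(\mathbb P_n\,\omega\kappa_{\theta,\mu}-\mu(\mathcal Z)\big),\qquad \omega=\frac{1\{r\ge-1/2\}}{1+r},\qquad \Lambda(v)=\mathbb G_nv-\sqrt n\langle v,r\rangle .$$
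For bounded $b:\mathcal Z\to\mathbb R^d$ define
$$\tau_t(\theta,G)=\big(\theta+t/\sqrt n,\ e^{-t^Tb/\sqrt n}G\big),\qquad S_b=\nabla_t\,\ell_n\circ\tau_t\big|_{t=0}.$$

The theorems rest on two results, verified in Sections 3.1 and 3.2. Both use Assumptions 1–4.

**Lemma 3.3.** On $\Omega_n$, uniformly in $\mu$ and $b$,
$$\xi(\mu)=\Lambda(\kappa_\mu)+\tilde O(\zeta)|\mu|,\qquad \xi(G)=\xi(F_0)+\tilde O(\zeta), \tag{2}$$
$$S_b=\Lambda(\dot\kappa_{\theta,G})-\xi(bG)+\tilde O(\zeta)(1+\|b\|_\infty). \tag{3}$$
For fixed $t$ and a fixed step function $b$, with $I_b=P_0(\dot\ell-Ab)(\dot\ell-Ab)^T$,
$$\ell_n\circ\tau_t-\ell_n=t^TS_b-\tfrac12t^TI_bt+o_P(1). \tag{4}$$
If Assumption 5(b) holds with $a+\sigma>1$, then
$$\Lambda(\dot\kappa_{\theta,G}-g)=\mathbb G_n\tilde\ell-(\tilde I+o_P(1))\sqrt n(\theta-\theta_0)+o_P(1). \tag{5}$$

Call an array $Y_{n,k}$ *negligible* if it is $O_P(1)$ for every $k$ and $\lim_k\limsup_nP(|Y_{n,k}|>x)=0$ for every $x>0$.

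**Proposition 3.4.** Let $g$ satisfy Assumption 5(a) with $a+\sigma>1$. There are step functions $b_k$ with $Ab_k\to g$ such that $\xi(b_kG)-\Lambda(g)$ is negligible.

*Proof of Theorem 3.1.* Use $b=b_k$ in $\tau_t$, and put
$$L_t=e^{\ell_n\circ\tau_t-\ell_n}\,\frac{\pi(\theta+t/\sqrt n)}{\pi(\theta)}\,e^{-t^T\alpha(b)/\sqrt n},$$
which is taken to be zero if $\theta+t/\sqrt n\notin\Theta$. By (1) and a translation of $\theta$,
$$\Pi_n\Phi\ \ge\ \Pi_n\big[(\Phi\circ\tau_t)L_t\big],\qquad\Phi\ge0. \tag{6}$$
In particular $EL_t\le1$. Taking $t$ equal to plus or minus the unit vectors in (4) gives $S_{b_k}=O_P(1)$.

By (3), (5) and Proposition 3.4, the variable $H=\sqrt n(\theta-\theta_0)-\tilde I^{-1}\mathbb G_n\tilde\ell$ is therefore $O_P(1)$, and $S_{b_k}+\tilde IH$ is negligible. Let $N$ be the density of $N(0,\tilde I^{-1})$. Since $I_{b_k}\to\tilde I$, the difference
$$\log L_t-\log\frac{N(H+t)}{N(H)}$$
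is negligible for every $t$.

We finish by comparing pairs of points, as in the proof of [vdV98, Theorem 10.1]. Let $0\le u\le1$ be measurable. Apply (6) to $\Phi=(uN)(H-t)$ and use $H\circ\tau_t=H+t$. This gives
$$\Pi_nu(H)-\int uN=\int\Pi_n\big[u(H)N(H+t)-(uN)(H-t)\big]dt\le\int\Pi_n\big(N(H+t)-N(H)L_t\big)^+dt .$$
The right side does not depend on $u$, so it bounds the total variation distance. Its integrand is at most $\Pi_nN(H+t)$. By tightness of $H$, large $|t|$ contributes arbitrarily little in expectation. On a bounded set of $t$ the expected integral tends to zero by bounded convergence, as first $n\to\infty$ and then $k\to\infty$. ∎

*Proof of Theorem 3.2.* We may assume $P_0g=0$. Put $H=-\Lambda(g)=\sqrt n\,G\chi-\mathbb G_ng$, take $b=-b_k/V$, and let $N$ be the density of $N(0,V)$. By (3) and Proposition 3.4, $S_b+H/V$ is negligible. As before, $H$ is tight and $\log L_t-\log(N(H+t)/N(H))$ is negligible.

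Now $H\circ\tau_t=H+t\langle g,Ab_k\rangle/V+o_P(1)$, so $H\circ\tau_t-H-t$ is negligible. Let $u$ take values in $[0,1]$ and have Lipschitz constant one. Then $uN$ is Lipschitz, and the last display of the preceding proof holds with integrand
$$\Pi_n\min\Big\{N(H+t),\ \big(N(H+t)-N(H)L_t\big)^++CL_t|H\circ\tau_t-H-t|\Big\}.$$
Since $EL_t\le1$, the same limit argument applies. Finally $\sqrt nF\chi=\sqrt nG\chi/T=\sqrt nG\chi+o_P(1)$. ∎

### 3.1 Verifying the likelihood expansion

*Proof of Lemma 3.3.* We have $|\omega-1+r|\le8r^2$ and $P_0\kappa_{\theta,\mu}=\mu(\mathcal Z)$. Lemma 2.2 then gives
$$\xi(\mu)=\Lambda(\kappa_{\theta,\mu})+\tilde O(\zeta)|\mu| .$$
Replacing $\theta$ by $\theta_0$ on the right costs $\tilde O(\varepsilon)\,\tilde O(1+\sqrt n\varepsilon)|\mu|=\tilde O(\zeta)|\mu|$. Also $\xi(G)-\xi(F_0)=\Lambda(r)+\tilde O(\zeta)=\tilde O(\zeta)$. This proves (2).

Next,
$$S_b=\sqrt n\Big(\mathbb P_n\frac{\dot p_{\theta,G}-p_{\theta,bG}}{p_{\theta,G}}+Gb\Big).$$
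The ratio is bounded by $R+\|b\|_\infty$, so the bad observations contribute $\tilde O(\zeta)(1+\|b\|_\infty)$. Expanding $\omega\dot\kappa_{\theta,G}$ as above, with $P_0\dot\kappa_{\theta,G}=0$, gives (3).

The classes $\{\kappa_z\}$ and $\{\dot\kappa_{\theta,z}\}$ have polynomial bracketing numbers, so they are Donsker [vdV98, Theorem 19.5]. Thus $\mathbb G_n$ oscillates little as $z$ varies within a cell of a fine partition and $\theta$ varies near $\theta_0$. Moreover $G(B)\to F_0(B)$ for each cell. Hence, uniformly over $d_0(\theta,G)\le\rho_n\varepsilon$ and for a fixed step function $b$,
$$\mathbb G_n\dot\kappa_{\theta,G}=\mathbb G_n\dot\ell+o_P(1),\qquad \mathbb G_n\kappa_{bG}=\mathbb G_nAb+o_P(1). \tag{7}$$

By (2) and (3), $S_b=\Lambda(v)+o_P(1)$ with $v=\dot\kappa_{\theta,G}-\kappa_{bG}$. This holds uniformly along the path $\tau_{ut}$, $0\le u\le1$. In $L_2(P_0)$ the function $v$ changes along this path by $O(n^{-1/2})$, and $r$ changes by $un^{-1/2}(t^T(\dot\ell-Ab)+o(1))$. With (7) we obtain $S_b\circ\tau_{ut}=S_b-uI_bt+o_P(1)$. Integration over $u$ gives (4).

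For (5), use (7) and the $L_2$-expansions
$$r=\kappa_{G-F_0}+\dot\kappa_G^T(\theta-\theta_0)+\tilde O(\varepsilon^2),\qquad \dot\kappa_{\theta,G}-g=\tilde\ell+\dot\kappa_{G-F_0}+\tilde O(\varepsilon).$$
Here $\tilde\ell\perp\kappa_{G-F_0}$ and $\langle\dot\kappa_G-g,\dot\kappa_G^T\rangle\to\tilde I$. Since $T-1=O_P(n^{-1/2})$, Assumption 5(b) gives
$$\sqrt n\langle\dot\kappa_{G-F_0},\kappa_{G-F_0}\rangle=\tilde O(\sqrt n\varepsilon^{1+a})+o_P(1).$$
This tends to zero because $\sqrt n\varepsilon^{1+a}=\varepsilon^{a+\sigma-1}$. ∎

### 3.2 Verifying the gradient comparison

A *move* is a kernel $Q(G,dG')$ on the space of finite measures. It has *cost* at most $c$ if $\int Q(G,\cdot)\,d\mathcal L(G)\le e^c\mathcal L$. Costs add under composition. We write $E_n$ for expectation over the data, the posterior draw and the move, restricted to $\Omega_n$.

**Lemma 3.5.** Consider a move of cost $c\ge1$ which, for $|G|\le2$, is the law of $G'=G+t\mu/\sqrt n$. Here $t\in[t_0,2t_0]$ and $\mu=\mu_1-\mu_2$ are random, with $\mu_i\ge0$ and $t\mu_2/\sqrt n\le G/2$. Suppose that on $\Omega_n$ we have $p_{\theta,\mu_2}\le\rho_np_{\theta,G}$ at the observations. Then
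$$E_n\,\xi(\mu)^+\lesssim c/t_0+t_0\,E_n\mathbb P_n\kappa_{\theta,\mu}^2+\rho_n\zeta .$$

*Proof.* Put $Y=\ell_n(\theta,G')-\ell_n(\theta,G)$. The definition of cost gives $E_ne^Y\le e^c$. By Jensen's inequality, $E_nY^+\le\log(1+e^c)$.

At the observations that are not bad we use $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, together with $\omega\le2$. Each bad observation contributes at least $-2t\rho_n/\sqrt n$. Hence on $\Omega_n$,
$$Y\ge t\,\xi(\mu)-4t^2\,\mathbb P_n\kappa_{\theta,\mu}^2-t\rho_n\zeta. \qquad∎$$

We build moves from three operations. Write $G_B=G(\cdot\cap B)/G(B)$.

- **Scaling.** For fixed $\varphi$ with values in $[1/2,1]$, the map $G\mapsto\varphi G$ has cost at most $M$, by (1).
- **Shifting.** For fixed $B$ and $s\in\mathbb R$, the map $G\mapsto G+sG_B$, restricted to $G(B)\ge2|s|$, has cost at most $M+1$. Indeed, under $\mathcal L$ the mass $G(B)$ has density proportional to $x^{\alpha(B)-1}$, independently of $G_B$ and of $G$ outside $B$.
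- **Inserting.** Integrate the map $G\mapsto G+s\delta_z$ against $\alpha(dz)\,ds/s$, over $z\in B$, $s\ge s_0$ and $G(B)+s\le u$. This has cost at most $\log(u/s_0)$.

To see the last claim, recall that the jumps of the gamma process form a Poisson process with intensity $\alpha(dz)e^{-s}ds/s$. By the Mecke formula [LP17, Theorem 4.1], the image of $\mathcal L$ under insertion has density
$$1\{G(B)\le u\}\cdot\#\{\text{jumps of }G\text{ in }B\text{ of size}\ge s_0\}\ \le\ u/s_0$$
with respect to $\mathcal L$.

Insertion is therefore cheap in cells with little mass, and shifting is available in the others. Let $J=\lceil\sqrt{\log n}\rceil$, and let $B_j(z)$ be the cell of $\mathcal P_j$ containing $z$. Call $B\in\mathcal P_j$ *heavy* if $j<J$ and $G(B)\ge4^j/\sqrt n$, and *light* otherwise. The parent of a heavy cell is heavy. Define
$$\eta_j(z)=\begin{cases}G_{B_j(z)},&B_j(z)\text{ heavy},\\ \delta_z,&B_j(z)\text{ light}.\end{cases}$$

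Let $Q_j$ be the sum of the shift by $s$ and the insertion of $s\delta_z$ in the cell $B_j(z)$, integrated against $\alpha(dz)\,ds/s$ over
$$8^{-j}/64\le s\sqrt n\le4^j .$$
For the insertion take $u=2\cdot4^j/\sqrt n$ if $j<J$, and $u=4$ if $j\ge J$. There are at most $2^{Dj}$ cells, and $\log n\le j^2$ for $j\ge J$. So **$Q_j$ has cost $O(j^2)$, uniformly in $n$.**

**Lemma 3.6.** For all $j\ge1$,
$$E_n\int\big(\xi(\delta_z)-\xi(\eta_j(z))\big)^+dF_0(z)\lesssim j^22^{-j}+\rho_n\zeta .$$

*Proof.* Fix $i<J$. Draw $z\sim F_0$ and $t$ uniformly from $[2^i/8,2^i/4]$. Put $s=t/\sqrt n$ and $\mu=\eta_{i+1}(z)-\eta_i(z)$.

If $B_i(z)$ is light, then $\mu=0$. Otherwise $G+s\mu$ is obtained by shifting $B_i(z)$ by $-s$ and then adding $s\eta_{i+1}(z)$. The first step preserves the conditional law on $B_{i+1}(z)$ and at most halves its mass. The second step is therefore one of the operations allowed in $Q_{i+1}$. The density of $(z,s)$ with respect to $\alpha(dz)\,ds/s$ is bounded. Applying the shifting bound for each fixed $(z,s)$, and then the bound for $Q_{i+1}$, shows that the move has cost $O(i^2)$.

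For a heavy cell $B$ we have $p_{\theta,G_B}\le2R^2p_{\theta,G}$ under Assumption 3(i). Under Assumption 3(ii) we have $p_{\theta,G_B}\le p_{\theta,G}/G(B)\le2^{DJ+1}p_{\theta,G}$. Both factors are $n^{o(1)}$ at the observations. Since $|\kappa_{\theta,\mu}|\le\Delta_{B_i(z)}$, Lemma 3.5 gives
$$E_n\xi(\mu)^+\lesssim i^22^{-i}+\rho_n\zeta .$$
Sum over $j\le i<J$, and use that $\eta_i(z)=\delta_z$ for $i\ge J$. ∎

**Lemma 3.7.** Let $j\ge1$ and $\delta=2^{-j}\ge\varepsilon$. Let $f$ and $h$ take values in $[0,2]$, with $h$ constant on the cells of $\mathcal P_j$. Then
$$E_n\big(\xi(fF_0)-\xi(hG)\big)^+\lesssim j^2\delta^\sigma+\rho_n\zeta+\delta^{\sigma-2}E_n\mathbb P_n(Af-\kappa_{\theta,hG})^2 .$$

*Proof.* We first construct a sparse random measure $\nu$, independent of the data and of $(\theta,G)$. Let $m=\lceil\delta^{-1/\beta}\rceil\le\delta^{-2}$.

1. Draw $\delta^{-2}$ independent points $Z_i\sim F_0$, with weights $\delta^2f(Z_i)$.
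2. Reduce this measure to at most $4m$ of the points by applying Lemma 2.1 to its normalisation.
3. Round each weight below $\delta^3$ to $0$ or $\delta^3$, preserving its mean.
4. Multiply the weights by independent uniform variables on $[1-\delta,1+\delta]$.

The result satisfies
$$E\nu=fF_0,\qquad|\nu|\le6,\qquad E\|\kappa_\nu-Af\|^2\lesssim\delta^2,$$
and its nonzero weights are at least $\delta^3/2$.

Consider the event that $k$ points are retained. There are at most $\delta^{-2k}$ choices of their indices, and $F_0\le C\alpha$. Given steps 1–3, each weight has density at most $1/\delta$ with respect to $dw/w$. So on this event the locations and weights have joint density at most $(C\delta^{-3})^k$ with respect to $(\alpha(dz)\,dw/w)^{\otimes k}$.

Put $\bar\nu=\int\eta_j(z)\,d\nu(z)$ and $t=\delta^{\sigma-2}/32$. Then $1\le 32t\le\min(4^j,\sqrt n)$. With $s=t/\sqrt n$ and $\mu=\bar\nu-hG$, consider the move
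$$G'=G+s\mu=(1-sh)G+s\bar\nu .$$
It consists of one scaling and at most $4m$ additions. These preserve the conditional laws on heavy cells. A heavy cell keeps mass at least $4^j/(2\sqrt n)$, and the total mass added is at most $\min(4^j/(4\sqrt n),1)$. Hence every addition is allowed in $Q_j$. As $dw/w$ is scale invariant, the move has cost $O(mj^2)$.

Decompose
$$\kappa_{\theta,\mu}=\kappa_{\theta,\bar\nu-\nu}+(\kappa_{\theta,\nu}-\kappa_\nu)+(\kappa_\nu-Af)+(Af-\kappa_{\theta,hG}).$$
The first term is bounded by $\int\Delta_{B_j(z)}d\nu(z)$. The expected squared $L_2(\mathbb P_n)$-norms of the first three terms on $\Omega_n$ are thus $O(\delta^2)$, $O(\rho_n\varepsilon^2)$ and $O(\delta^2)$. Moreover
$$m/t\lesssim\delta^\sigma,\qquad t\delta^2\le\delta^\sigma,\qquad t\varepsilon^2\le\zeta .$$
Lemma 3.5 now bounds $E_n\xi(\mu)^+$ by the right side of the assertion.

Finally, the mean of $\xi(\bar\nu)$ over $\nu$ equals $\int\xi(\eta_j(z))f(z)\,dF_0(z)$. Lemma 3.6 allows us to replace this by $\xi(fF_0)=\int\xi(\delta_z)f(z)\,dF_0(z)$. ∎

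*Proof of Proposition 3.4.* We argue coordinatewise.

First let $\|b\|_\infty\le1$ and $\|Ab\|\le\delta=2^{-j}$, with $\delta\ge\varepsilon$. Apply Lemma 3.7 with $f=1\pm b$ and $h=1$. Then $Af-\kappa_{\theta,G}=\pm Ab-r$. By (2), $\xi(fF_0)-\xi(G)=\pm\xi(bF_0)+\tilde O(\zeta)$. The two signs together give
$$E_n|\xi(bF_0)|\lesssim j^2\delta^\sigma+\rho_n\zeta. \tag{8}$$

Next let $b$ be a fixed step function with $\|b\|_\infty\le1$, and take $f=h=1\pm b$. By Lemma 2.2, $\mathbb P_n(Af-\kappa_{\theta,fG})^2\to0$ uniformly on $\Omega_n$. Lemma 3.7 and (2) give $\limsup_nE_n|\xi(bF_0)-\xi(bG)|\lesssim j^22^{-j\sigma}$ for all large $j$. Hence, for every step function,
$$\xi(bF_0)-\xi(bG)=o_P(1). \tag{9}$$

Let $b_j$ be the $F_0$-conditional expectation of $b^\delta$ given $\mathcal P_j$, where $\delta=2^{-j}$, and set it to zero on null cells. By Assumption 3, $\|A(b_j-b^\delta)\|\lesssim\delta\|b^\delta\|_\infty$. Therefore
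$$\|g-Ab_j\|\lesssim2^{-ja},\qquad\|b_j\|_\infty\lesssim2^{j(1-a)}.$$
Put $j_n=\lfloor\log_2(1/\varepsilon)\rfloor$. Apply (8) to $(b_{j+1}-b_j)/(C2^{j(1-a)})$ and sum over $k\le j<j_n$. This yields
$$E_n\big|\xi(b_{j_n}F_0)-\xi(b_kF_0)\big|\lesssim k^22^{-k(a+\sigma-1)}+\rho_n\varepsilon^{a+\sigma-1}.$$
By (2),
$$\xi(b_{j_n}F_0)-\Lambda(g)=\Lambda(Ab_{j_n}-g)+\tilde O(\zeta\varepsilon^{a-1})=\tilde O(\varepsilon^{a+\sigma-1}).$$
These two bounds and (9) prove the proposition. ∎

## 4 Sharpness of the threshold

**Theorem 4.1.** For every $\gamma>0$ there are a model with $d=1$ and a prior that satisfy Assumptions 1–5 with $a=1/(2\gamma+1)$, and for which, along a subsequence,
$$\Pi_n\big(\sqrt n(\theta-\theta_0)>x\big)\xrightarrow{P_0^n}1\qquad\text{for every }x .$$

Thus the coverage of equal-tailed credible intervals tends to zero along this subsequence. The same model satisfies Assumption 5 for every smaller $a$.

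### 4.1 Model

Let $3\le K_1<K_2<\cdots$ be rapidly increasing odd integers. Let $\mathcal Z$ be the one-point compactification, by a point $0$, of the union of the levels $\mathcal Z_l=\{(l,k):1\le k\le K_l\}$. With $q_l=2^{-l-1}$, take
$$\alpha=F_0,\qquad F_0(0)=\tfrac12,\qquad F_0(l,k)=q_l/K_l .$$
Under $P_0$ an observation is an array $(x_{l,k})$ of independent random signs. Put
$$y_l=K_l^{-1/2}\sum_kx_{l,k},\qquad\delta_l=q_lK_l^{-\beta},\qquad u=\sum_l\delta_l^a\operatorname{sign}(y_l).$$
The densities with respect to $P_0$ are
$$p_{\theta,F}=1+\tfrac18\sum_{l,k}K_l^{-\gamma}(F-F_0)(l,k)\,x_{l,k}+\theta u ,$$
with $\theta_0=0$ and $\pi$ uniform on $[-1,1]$. For fast enough growth of $K_l$ they lie in $[1/2,3/2]$.

The space $\mathcal T$ is the closed span of $1$ and the $x_{l,k}$. Hence $g=\sum_lg_l$, where $g_l=c_l\delta_l^ay_l$ and $c_l=P_0|y_l|\in[1/2,1)$. It follows that $\tilde I>0$, and Assumptions 1 and 2 hold.

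For $\mathcal P_j$ take the points of the levels with $K_l^\gamma<2^j$, and one remaining cell. This gives Assumption 3 with (i). The spans of $\kappa_0$ and the signs of the first few levels give Assumption 4.

Since $A(1_{\mathcal Z_l}-2q_l1_{\{0\}})=\delta_ly_l/8$, each $g_l$ equals $Ab$ for some $b$ with $\|b\|_\infty\lesssim\delta_l^{a-1}$. Summing over the levels with $\delta_l\ge\delta$ gives Assumption 5(a). Assumption 5(b) holds because $\dot\kappa_{F-F_0}=0$.

### 4.2 Failure of Bernstein–von Mises

*Proof of Theorem 4.1.* Write $K=K_l$, $\lambda=\sqrt{\log K}$ and $n=\lceil K\lambda/\delta_l^2\rceil$. Let $C_l\ge1$ denote constants that depend only on $l$ and $K_1,\dots,K_{l-1}$. Choose $K_l$ so large that $C_l/q_l\le\lambda^{1/4}$ for the finitely many such constants below. Then choose $K_{l+1}$ so large that the levels above $l$ contribute at most $n^{-2}$ to any density.

*Step 1: the posterior loses half the mass of level $l$.* Up to an error $n^{-2}$, the function $v=p_{\theta,F}-1$ lies in the span of $u$ and the $x_{i,k}$ with $i\le l$. This span has an orthonormal basis of at most $2K$ centred functions with bounded fourth moments, and $K^2/n\to0$. Chebyshev's inequality gives, uniformly on the span,
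$$\mathbb P_nv=O_P(\sqrt{K/n})\|v\|,\qquad\mathbb P_nv^2=(1+o_P(1))\|v\|^2 .$$
Since $v-v^2\le\log(1+v)\le v-v^2/5$, the log likelihood ratio lies between $-O_P(K)-3n\|v\|^2$ and $O_P(K)-n\|v\|^2/10$.

Let $F^*$ be $F_0$ with the mass of the levels $i\ge l$ moved to $0$. The set $\{|\theta|\le1/n,\ |F-F^*|\le1/n\}$ has prior mass at least $n^{-C_l}$, and $\|v\|\le\delta_l$ on it. So the posterior denominator exceeds $e^{-4K\lambda}$ with probability tending to one. Consequently the posterior concentrates on $\|v\|\le10\delta_l$, and it neglects every set of prior mass $e^{-cK\log K}$.

Because $\langle\tilde\ell,v\rangle=\tilde I\theta$, we obtain $|\theta|+\|\kappa_F-1\|\lesssim\delta_l$. In particular,
$$\sum_kF(l,k)^2\lesssim q_l^2/K,\qquad |(F-F_0)(i,k)|\le C_l\delta_l\quad(i<l). \tag{10}$$

Suppose also that $F(\mathcal Z_l)\ge q_l/2$. By Cauchy–Schwarz, at least $N=\lceil cK\rceil$ points of $\mathcal Z_l$ then have mass at least $q_l/(4K)$. Under the prior, the product of $N$ given masses has mean $(q_l/K)^N/N!$. So this event has prior probability at most $2^K4^N/N!\le e^{-c'K\log K}$. Hence $F(\mathcal Z_l)\le q_l/2$ with probability tending to one, and then
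$$\langle g_l,\kappa_F\rangle=\tfrac18c_l\delta_l^aK^{-\beta}\big(F(\mathcal Z_l)-q_l\big)\le-\delta_l^{1+a}/32. \tag{11}$$

*Step 2: $\theta$ compensates for the loss.* Let $\mathcal Z'$ be the complement of the first $l-1$ levels, and put
$$b=\sum_{i<l}8c_i\delta_i^{a-1}\Big(1_{\mathcal Z_i}-\frac{q_i}{F_0(\mathcal Z')}1_{\mathcal Z'}\Big),\qquad g_{<l}=\sum_{i<l}g_i .$$
Then $\|b\|_\infty\le C_l$, and (10) gives $\|\kappa_{bG}-g_{<l}\|=O_P(C_l\delta_l)$.

On $\Omega_n$ the second derivative of $t\mapsto\ell_n\circ\tau_t$ is bounded by $C_l$ for $|t|\le1$. So (6) with $\Phi=1$ and $t=\pm1$ gives $S_b=O_P(C_l)$.

By (2) and (3), $S_b=\Lambda(Tu-\kappa_{bG})+o_P(1)$. The empirical process part of this is $O_P(C_l)$, since $\{\kappa_z\}$ is Donsker. As $\|r\|=O_P(\delta_l)$ and $\sqrt n\delta_l^2\to0$, we conclude that $\sqrt n\langle u-g_{<l},r\rangle=O_P(C_l)$. Equivalently,
$$\sqrt n\,\theta\,\|u-g_{<l}\|^2=-\sqrt n\langle g_l,\kappa_F\rangle+O_P(C_l).$$
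Since $a\beta=1/2$, we have $\sqrt n\delta_l^{1+a}\ge q_l^a\sqrt\lambda\ge C_l\lambda^{1/4}$. By (11) the right side tends to infinity in probability. ∎

## 5 Interval censoring

### 5.1 Model

In this section and the next, a response $Y$ takes finitely many values, with probabilities $f_\theta(y\mid z)$ given a covariate $Z=z$. We assume that $f$ is positive and $C^3$ in $(\theta,z)$. We also assume that $\theta_0$ is identifiable from $(Y,Z)$, with nonsingular Fisher information. The prior satisfies $F_0\le C\alpha$, and $\pi$ is continuous and positive at $\theta_0$. Write $f_y=f_{\theta_0}(y\mid\cdot)$.

Here $Z$ is an event time, truncated to a study window $[0,1]$. The law $F_0$ has atoms at $0$ and $1$, and on $(0,1)$ it has a density bounded away from zero and infinity.

Inspection times $t_1<\dots<t_K$ are drawn independently of $(Y,Z)$ from a Lipschitz density $h$ on $[0,1]^K$. We assume that $h$ vanishes unless successive times differ by a fixed positive amount, and that the sum of its marginal densities is bounded away from zero. We observe $t$, $Y$, and the index $i$ for which $Z\in I_i$, where
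$$I_0=[0,t_1],\quad I_1=(t_1,t_2],\quad\dots,\quad I_K=(t_K,1].$$
The kernel is $1\{z\in I_i\}f_\theta(y\mid z)$, with respect to $h(t)\,dt$ times counting measure. The case $K=1$ is current status data. Dirichlet priors were proposed for regression on an interval-censored covariate in [CG05].

### 5.2 Bernstein–von Mises

**Corollary 5.1.** The conclusion of Theorem 3.1 holds in this model. If there is no response, the conclusion of Theorem 3.2 holds for every nonconstant $\chi$ with a Lipschitz derivative.

*Proof.* The density $p_0$ is bounded below on the support of $h$, so Assumption 2 holds. Partitions into $4^j$ equal intervals give the first part of Assumption 3, and Assumption 4 with $\gamma=1/2$.

For a signed measure $\mu$ put $\varphi(c)=\mu[0,c]$ and $m=\mu(\mathcal Z)$. Integration by parts gives
$$p_{\theta_0,\mu}(t,i,y)=f_y(t_{i+1})\varphi(t_{i+1})-f_y(t_i)\varphi(t_i)-\int_{t_i}^{t_{i+1}}f_y'\varphi, \tag{12}$$
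where $t_0=0$, $t_{K+1}=1$, and we read $\varphi(t_0)=0$ and $\varphi(t_{K+1})=m$. Summing over $y$ and over $i<k$ recovers $\varphi(t_k)$. Hence
$$\|\kappa_\mu\|\asymp\|\varphi\|_{L_2}+|m|\gtrsim\|\dot\kappa_\mu\| .$$
This gives Assumption 5(b) with $a=1$. Integrating a tent function supported on $B$ gives $F(B)\ge c4^{-j}-C4^j\|\kappa_F-1\|$, which is Assumption 3(ii). It also follows that $\mathcal T$ consists of the functions (12), divided by $p_0$, with $(\varphi,m)\in L_2\times\mathbb R$.

The law of the data determines the measures $f_\theta(y\mid\cdot)F$, which gives identifiability. Suppose $s^T\dot\ell\in\mathcal T$. Summation over $y$ shows that its representative $(\varphi,m)$ is zero. Then $s^T\dot f_y=0$ for all $y$, so $s=0$. Thus $\tilde I$ is nonsingular.

Let $(\varphi,m)$ represent a coordinate of $g$, and let $e$ be that coordinate of $g-\dot\ell$. The orthogonality of $e$ to $\mathcal T$ gives, for almost every $c$,
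$$\sum_{y,k}f_y(c)\int\big[e(t,k-1,y)-e(t,k,y)\big]h(t)\Big|_{t_k=c}dt_{-k}=\sum_{y,i}f_y'(c)\int1\{c\in I_i\}\,e(t,i,y)\,h(t)\,dt .$$
Substitute (12) on the left. The coefficient of $\varphi(c)$ is
$$\sum_{y,k}f_y(c)^2\int\Big[\frac1{p_0(t,k-1,y)}+\frac1{p_0(t,k,y)}\Big]h(t)\Big|_{t_k=c}dt_{-k},$$
which is Lipschitz and bounded away from zero. In all other terms $\varphi$ occurs only under an integral sign. These terms are bounded in $c$ when $\varphi\in L_2$, and Lipschitz in $c$ when $\varphi$ is bounded. So $\varphi$ is bounded, and hence Lipschitz.

Therefore $g=\kappa_\mu$ for
$$\mu=\varphi(0+)\delta_0+\varphi'\,dz+(m-\varphi(1-))\delta_1 .$$
This measure has a bounded density with respect to $F_0$. So $a=1$ and $a(2\gamma+1)=2$.

If there is no response, $\int\chi\,d\mu=\chi(1)m-\int\chi'\varphi$ is a continuous functional of $\kappa_\mu\in\mathcal T$. Its representer $g$ solves the same equation with $e=g$, $f_y=1$ and right side $-\chi'(c)$. The same argument gives $a=1$. ∎

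## 6 Errors-in-variables

### 6.1 Model

Now $Z$ lies on the circle $\mathbb R/\mathbb Z$, and the density $f_0$ of $F_0$ is bounded away from zero and infinity. No smoothness of $f_0$ is assumed. We observe $Y$ and the sum, modulo one, of $Z$ and an independent Laplace error of known scale $v$.

The kernel is $k(w-z)f_\theta(y\mid z)$. The wrapped Laplace density $k$ is positive and Lipschitz, and satisfies $k-v^2k''=\delta_0$.

### 6.2 Bernstein–von Mises

**Corollary 6.1.** The conclusion of Theorem 3.1 holds in this model.

*Proof.* Assumptions 2 and 3, with (i), are immediate. The Fourier coefficients of $k$ decay quadratically, so truncating its Fourier series gives $\gamma=3/2$.

For $u=k*\mu$ we have $\mu=u-v^2u''$, and hence
$$k*(f_y\mu)=f_yu+T_yu,\qquad T_yu=v^2\big(2k'*(f_y'u)-k*(f_y''u)\big).$$
Since $k'$ has bounded variation, $T_y$ and its adjoint map $L_2$ to $L_\infty$, and $L_\infty$ to Lipschitz functions. Summation over $y$ recovers $u$. Thus $\|\kappa_\mu\|\asymp\|u\|_{L_2}\gtrsim\|\dot\kappa_\mu\|$, which gives Assumption 5(b). It also gives $\mathcal T=\{(f_yu+T_yu)/p_0:u\in L_2\}$. Identifiability and nonsingularity of $\tilde I$ follow as in Section 5.

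The function $u$ that represents $g$ satisfies the normal equation
$$\Big(\sum_y\frac{f_y^2}{p_0}\Big)u=\sum_y\Big[f_y\Big(\dot\ell-\frac{T_yu}{p_0}\Big)+T_y^*(\dot\ell-g)\Big].$$
Here $p_0$ and $\dot\ell$ are Lipschitz. The right side is bounded, so $u$ and $g$ are bounded. The right side is then Lipschitz, and so is $u$.

Let $u_\delta$ be a mollification of $u$ at scale $\sqrt\delta$, and put $b^\delta=(u_\delta-v^2u_\delta'')/f_0$. Then $\|g-Ab^\delta\|\lesssim\delta^{1/2}$ and $\|b^\delta\|_\infty\lesssim\delta^{-1/2}$. So $a=1/2$ and $a(2\gamma+1)=2$. ∎

## 7 Conclusion

The validity of Dirichlet mixture inference does not depend on an explicit least favourable submodel. Under Assumptions 1–5 the posterior is asymptotically normal and efficient when $a(2\gamma+1)>1$, and no weaker relation between the two exponents suffices. This sharpness concerns the class of models: an individual model may satisfy the BvM theorem below the threshold.

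Our assumptions include a compact latent space, an envelope for the likelihood ratios, and domination of $F_0$ by the base measure. The theorems therefore do not contain the two examples of [FNV24] on unbounded latent spaces. They also do not cover other species sampling priors, for which the costs of the three operations in Section 3.2 would have to be recomputed.

## References

[Ban19] N. Bansal. On a generalization of iterated and randomized rounding. *Proc. 51st ACM STOC*, 2019.

[BK12] P. J. Bickel and B. J. K. Kleijn. The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* 40, 2012.

[Cas12] I. Castillo. A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152, 2012.

[CG05] M. L. Calle and G. Gómez. A semiparametric hierarchical method for a regression model with an interval-censored covariate. *Aust. N. Z. J. Stat.* 47, 2005.

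[CKK19] M. Chae, Y. Kim and B. J. K. Kleijn. The semi-parametric Bernstein–von Mises theorem for regression models with symmetric errors. *Statist. Sinica* 29, 2019.

[CR15] I. Castillo and J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43, 2015.

[FNV24] S. Franssen, J. Nguyen and A. W. van der Vaart. The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219, 2024.

[GG97] R. Geskus and P. Groeneboom. Asymptotically optimal estimation of smooth functionals for interval censoring, part 2. *Statist. Neerlandica* 51, 1997.

[KW56] J. Kiefer and J. Wolfowitz. Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. *Ann. Math. Statist.* 27, 1956.

[Lin83] B. G. Lindsay. The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11, 1983.

[LP17] G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

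[MV96] S. A. Murphy and A. W. van der Vaart. Likelihood inference in the errors-in-variables model. *J. Multivariate Anal.* 59, 1996.

[Ros26] P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939, 2026.

[RV21] K. Ray and A. W. van der Vaart. On the Bernstein–von Mises theorem for the Dirichlet process. *Electron. J. Stat.* 15, 2021.

[TVY01] N. Tsilevich, A. Vershik and M. Yor. An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* 185, 2001.

[vdG97] S. van de Geer. Asymptotic normality in mixture models. *ESAIM Probab. Stat.* 1, 1997.

[vdV96] A. W. van der Vaart. Efficient maximum likelihood estimation in semiparametric mixture models. *Ann. Statist.* 24, 1996.

[vdV98] A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.

## A Proofs for Section 2

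### A.1 Sparse approximation

*Proof of Lemma 2.1.* We use iterated randomised rounding, in the manner of [Ban19]. Write $\mu=\sum_iw_i\delta_{z_i}$, and call $i$ *active* if $0<w_i<1/m$. Suppose that $N\ge2m+2$ indices are active.

Consider the vectors $u$ supported on the active indices with $\sum u_i=0$ and $\sum u_i\kappa_{z_i}\perp V_m$. They form a space of dimension at least $N/2$. On it, $\|\sum u_i\kappa_{z_i}\|^2$ agrees with the quadratic form obtained by projecting each $\kappa_{z_i}$ onto $V_m^\perp$. That form has trace $O(Nm^{-2\gamma})$. So the space contains a unit vector $u$ with $\|\sum u_i\kappa_{z_i}\|^2\lesssim m^{-2\gamma}$.

Move $w$ in the direction $u$ or $-u$ until an active coordinate reaches $0$ or $1/m$. Choose the sign randomly, so that the mean displacement is zero. Repeat until fewer than $2m+2$ indices are active. The final weights $w'$ have at most $3m+1$ nonzero entries, and $Ew'=w$.

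Martingale increments are orthogonal, so
$$E\|\kappa_{\nu-\mu}\|^2\lesssim m^{-2\gamma}\sum_iE(w_i'-w_i)^2\le m^{-2\gamma-1}.$$
The last step uses $E(w_i')^2\le w_i/m$ for the initially active $i$. ∎

### A.2 Empirical process bounds

*Proof of Lemma 2.2.* By linearity we may take $w$ and $w'$ to be of the form $\kappa_{\theta,z}$ or a coordinate of $\dot\kappa_{\theta,z}$. We may also assume $\Delta_B\le4R^2$.

Choose $\rho_n$ with $P_0R^41\{R>\rho_n\}\le n^{-2}$, and multiply all functions by $1\{R\le\rho_n\}$. With probability tending to one, this changes the quantities of interest by $O(n^{-2})$.

Take $j$ with $2^{-j}\asymp1/n$. Bernstein's inequality and a union bound give $\max_{B\in\mathcal P_j}(\mathbb P_n+P_0)\Delta_B=\tilde O(1/n)$. So we may replace each $z$ by a representative of its cell, and $\theta$ by a point of a $1/n$-grid. This leaves polynomially many functions bounded by $n^{o(1)}$. Bernstein's inequality gives the first assertion.

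Let $m=\lceil n\varepsilon^2\rceil$. Consider the signed measures $\nu$ with $|\nu|\le4$ that have at most $8m$ atoms, located at representatives, with weights in $n^{-3}\mathbb Z$. There are $e^{O(m\log n)}$ of them. By Bernstein's inequality, uniformly in $w$ and $\nu$,
$$|(\mathbb P_n-P_0)(w\kappa_\nu)|\le\rho_n(\varepsilon\|\kappa_\nu\|+\varepsilon^2).$$
By rounding, this extends to arbitrary weights.

For $|\mu|\le3$ supported on the representatives, apply Lemma 2.1 to its positive and negative parts. This gives $\kappa_\mu=E\kappa_\nu$ with $E\|\kappa_\nu\|\le\|\kappa_\mu\|+C\varepsilon$. Averaging the display, as in Maurey's empirical method, extends it to $\mu$. The second assertion now follows from the first and from
$$\kappa_{\theta,G}-1=\kappa_{G-F_0}+(\theta-\theta_0)^T\int_0^1\dot\kappa_{\theta_0+s(\theta-\theta_0),G}\,ds. \qquad∎$$

### A.3 Contraction rate

*Proof of Proposition 2.3.* Put $r=\kappa_{\theta,F}-1$. We first show that the posterior denominator satisfies
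$$\iint\prod_i\kappa_{\theta,F}(X_i)\,\pi(\theta)\,d\theta\,d\mathrm{DP}(\alpha)(F)\ge e^{-\rho_nn\varepsilon^2} \tag{13}$$
with probability tending to one.

Take $j$ with $2^{-j}\asymp\varepsilon$. Discard the cells of $\mathcal P_j$ with $F_0(B)<\varepsilon2^{-Dj}$, move the mass of each remaining cell to one of its points, and normalise. Lemma 2.1 with $m=\lceil n\varepsilon^2\rceil$ then yields a probability measure $\nu$ on at most $4m$ of these points with $\|\kappa_\nu-1\|\lesssim\varepsilon$. The cells charged by $\nu$ have $\alpha(B)\ge n^{-C}$.

Write the Dirichlet cell probabilities as normalised independent gamma variables. Each variable of a charged cell lies within $n^{-3}$ of $\nu(B)$ with probability at least $n^{-C}$, and the sum of the others is below $n^{-3}$ with probability at least $n^{-C}$. Hence the set
$$\mathcal A=\Big\{|\theta-\theta_0|\le1/n,\ \sum_{B\in\mathcal P_j}|F(B)-\nu(B)|\le1/n\Big\}$$
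has prior mass at least $e^{-Cm\log n}$.

On $\mathcal A$ we have $|r|\le h+2R^2/n$, where $h=|\kappa_\nu-1|+\sum_B\nu(B)\Delta_B$ has norm $O(\varepsilon)$. The set $I=\{i:h(X_i)>1/4\}$ does not depend on $(\theta,F)$ and has size $O_P(n\varepsilon^2)$. By Lemma 2.2, uniformly on $\mathcal A$,
$$\sum_{i\notin I}\log(1+r(X_i))\ge n\mathbb P_nr-n\mathbb P_nr^2-|I|\max_iR(X_i)\ge-\rho_nn\varepsilon^2 .$$

It remains to include the observations in $I$. By the Pólya urn scheme, the conditional law of a latent variable given any set of the others is at least $\alpha/(M+n)$. So for $|\theta-\theta_0|\le1/n$, including one observation $i\in I$ multiplies the integral over $F$ by at least $\kappa_{\theta,\alpha}(X_i)/(M+n)\ge c/n$. This proves (13).

Outside a weak neighbourhood of $(\theta_0,F_0)$, the densities form an $L_1$-compact set that does not contain $p_0$. This set can be tested against $p_0$ with exponentially small errors. By (13) its posterior mass tends to zero.

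On a small enough neighbourhood, $\langle\tilde\ell,r\rangle=(\tilde I+o(1))(\theta-\theta_0)$, and therefore $\|r\|\gtrsim d_0(\theta,F)$. Use $\log(1+r)\le r-r^2/(2R^2)$ and Lemma 2.2. For $d_0=d_0(\theta,F)\ge\varepsilon$ they give
$$\mathbb P_n\log(1+r)\le\rho_n\varepsilon d_0-d_0^2/\rho_n .$$
Take $\rho_n\to\infty$ large enough for both this bound and (13). For $d_0\ge\rho_n^3\varepsilon$ the right side is at most $-\rho_n^5\varepsilon^2/2$. Comparison with (13) completes the proof. ∎
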